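# Residence Times of Floating Nodes on Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long the nodes of a coupled map network remain attached to their clusters when the synchronized state is unstable. The synchronized motion is uniformly expanding, the coupling is mutual and nonlinear, and any number of transverse modes may be unstable. There are two results. First, the frequency of the residence time $\tau$ has the exact order $\tau^{-\alpha}e^{-\tau/\tau_r}$. The rate $1/\tau_r$ is given by the minimum of a convex pressure function, and $\alpha$ is $0$, $1/2$ or $3/2$ according to the shape of that minimum. Secondly, for explicit circle maps on stars and complete bipartite networks, almost every orbit forms two driven clusters that attach and detach forever with this law.

## 1 Introduction

Chaotic elements coupled through a network often split into synchronized clusters, and membership of a cluster need not be permanent. Amritkar and Jalan [1], see also [2], found *floating nodes*, which repeatedly join a cluster and leave it. They fitted the observed frequency of residence times by $\nu(\tau)\sim e^{-\tau/\tau_r}$, and they attributed floating to fluctuations of a conditional Lyapunov exponent about zero. They also calculated the linear stability of driven clusters on complete bipartite networks. Their work leaves three questions.

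1. What determines $\tau_r$?
2. When is the law purely exponential?
3. Can floating with such a law be proved for typical orbits?

Most earlier studies of the first two questions treat one transverse direction near the onset of instability. Random walk models of on-off intermittency then predict a power $\tau^{-3/2}$ with an exponential cutoff [3–5]. Intermittency has been proved for driven interval maps [6], random circle maps [7] and coupled piecewise linear maps [8,9]. The closest published result on exit times is that of Grama, Quint and Xiao [10], who found the asymptotics for a single centred Birkhoff sum. This corresponds to one linear mode without feedback. The exponents $0,1/2,3/2$ are familiar from subcritical branching processes in random environments [11,12], and we borrow the change of measure used there. Pressure formulas for escape rates go back to Bowen and Ruelle; see [13,14].

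A network has many transverse modes, which interact with each other and act back on the clusters. In this paper we keep all these effects and obtain the residence time law up to a constant factor (Theorem 1). The pure exponential law of [1] holds on windows of the coupling strength determined by the Laplacian spectrum, and it fails between them. Theorem 2 answers the third question.

## 2 Coupled maps and residence times

Consider $N$ nodes with variables on the circle, evolving as in [1]:
$$
x_i(t+1)=f(x_i(t))+\frac{\epsilon}{k_i}\sum_{j\sim i}\big[g(x_j(t))-g(x_i(t))\big].\tag{1}
$$
Here $k_i$ is the degree of node $i$.

### 2.1 Cluster states

A state with $d$ clusters is an invariant torus $\mathbb T^d$. Near it we use coordinates $z=(x,y)$, where $x\in\mathbb T^d$ locates the clusters and $y\in\mathbb R^q$, $q=N-d$, gives the deviations within them. We assume that the network map $F$ is $C^2$ and that $y$ splits into modes $y^i\in\mathbb R^{q_i}$, $1\le i\le Q$, with
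$$
x'=T(x)+O(|y|),\qquad (y^i)'=a_i(x)\,O_i\,y^i+O(|y|^2).\tag{2}
$$
Here $a_i>0$, and $O_i$ is a constant diagonal matrix with entries $\pm1$. For one cluster on an undirected network, the modes come from the Laplacian eigenspaces [16]. We make three assumptions.

- **(H1)** $\|DT^{-1}\|\le\theta<1$.
- **(H2)** If $Q\ge2$, then $a_1>\dots>a_Q$ and $a_2\|DT^{-1}\|<1$ at every point.
- **(H3)** The mean $\Lambda$ of $\ln a_1$ under the absolutely continuous invariant measure of $T$ is positive. Each $\ln a_i$ has a nonzero sum along some periodic orbit.

Fix any norm $\|y\|$, for example the largest distance between two nodes of one cluster. The nodes are *attached* while $z$ lies in $U=\{\|y\|<\delta\}$. The *residence time* is the first time at which the orbit is outside $U$.

### 2.2 The residence time law

For $0\le s\le q$ put $s_i=\min\{q_i,(s-q_1-\dots-q_{i-1})_+\}$. The product $\phi_s=\prod_i a_i^{s_i}$ is the singular value function [15] of the transverse derivative. Define
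$$
P(s)=\lim_{n\to\infty}\frac1n\ln\int_{\mathbb T^d}\prod_{t<n}\phi_s(T^tx)^{-1}\,dx .
$$
Since $\ln\phi_s$ is concave in $s$, the function $P$ is convex. It satisfies $P(0)=0$ and $P'(0)=-\Lambda<0$. Let $s_*>0$ be its minimum point on $[0,q]$, and set
$$
1/\tau_r=-P(s_*)>0 .
$$
Let $\alpha=0$, $1/2$ or $3/2$ according as none, one or both of the one-sided derivatives of $P$ vanish at $s_*$. If $s_*=q$, the right derivative counts as nonzero.

**Theorem 1.** *Assume (H1)–(H3). Draw the initial state from a density on $U$ that lies within a factor $K$ of the uniform density, and let $\nu(n)$ be the probability that the residence time equals $n$. There are $\delta_0,n_0,C$, depending only on $F$, the norm and $K$, such that for $\delta\le\delta_0$ and $n\ge n_0$,*
$$
C^{-1}n^{-\alpha}e^{-n/\tau_r}\le\nu(n)\le C\,n^{-\alpha}e^{-n/\tau_r}.\tag{3}
$$

In particular, $\tau_r$ and $\alpha$ do not depend on the threshold $\delta$.

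### 2.3 Arbitrary networks

Take any connected undirected network, $0<\epsilon<1$, and $g=f$. Near the fully synchronized state, the differences in (1) are read as small real numbers. Let $f$ be a $C^2$ expanding circle map having two periodic orbits with different Lyapunov exponents.

Let $\mu_j$ be the nonzero eigenvalues of the normalized Laplacian. Order the numbers $\rho_j=|1-\epsilon\mu_j|$ decreasingly, assume that they are nonzero, and put $\rho_N=0$. Let $\mathcal P(b)$ be the topological pressure of $-b\ln|f'|$. The numbers $\rho_k^*=\exp\mathcal P'(k+1)$ increase strictly with $k$.

**Corollary.** *Let $1\le k\le N-1$. If $\rho_{k+1}<\rho_k^*<\rho_k$, the law is purely exponential, with*
$$
\frac1{\tau_r}=\sum_{j\le k}\ln\rho_j-\mathcal P(k+1).
$$
*If $\rho_{k-1}^*<\rho_k<\rho_k^*$, then $\alpha=3/2$.*

*Proof.* The multipliers are $\rho_j|f'|$ with $\rho_j<1$. Grouping equal values of $\rho_j$ gives (H2). Either condition implies $\rho_1>\rho_0^*$, which says that $\Lambda>0$, and the assumption on $f$ gives the rest of (H3). Finally, $P(k)=\mathcal P(k+1)-\sum_{j\le k}\ln\rho_j$, and $P'(s)=\mathcal P'(1+s)-\ln\rho_k$ for $k-1<s<k$. ∎

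For $\epsilon\le1/2$ the exponential windows are
$$
(1-\rho_k^*)/\mu_{k+1}<\epsilon<(1-\rho_k^*)/\mu_k ,
$$
with $\mu_N=\infty$. Windows with the factor $\tau^{-3/2}$ lie between them.

## 3 General properties of the linearized dynamics

From now on, $C$ denotes constants independent of $n$ and $\delta$. The symbol $\asymp$ means equality up to such constants, $\langle l\rangle=1+l$, and $P_*=P(s_*)$. The exponents $s_i$ are those of $s_*$.

### 3.1 Words and their weights

Lift $T$ to $\mathbb R^d$, so that $T(x+j)=T(x)+Bj$ for integer vectors $j$. Choose representatives $j_1,\dots,j_D$ of $\mathbb Z^d/B\mathbb Z^d$. The inverse branches $V_\omega(x)=T^{-1}(x+j_\omega)$ contract by $\theta$.

A word $\omega=\omega_0\dots\omega_{n-1}$ and a point $\xi_n\in[0,1)^d$ determine the points $\xi_t=V_{\omega_t}(\xi_{t+1})$. For an interval $I$ of times put
$$
S^i_I=\sum_{t\in I}\ln a_i(\xi_t),\qquad S^i=S^i_{[0,n)},\qquad J=\sum_{t<n}\ln|\det DT(\xi_t)| .
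$$
Up to a bounded error, $S_I^i$ depends only on the letters in $I$. Unless another point is specified, $\xi_n=0$.

Let $\mathbb P$ be the Gibbs measure on the full shift for the Hölder potential $-\ln|\det DT|-\ln\phi_{s_*}$. We use the following standard facts [13,17,18].

- **(G1)** $\mathbb P(\omega)\asymp\exp(-nP_*-J-\sum_i s_iS^i)$. Consequently $\mathbb P(\omega\omega')\asymp\mathbb P(\omega)\mathbb P(\omega')$.
- **(G2)** $S^i/n$ converges to a constant $\lambda_i$, and any fixed deviation has exponentially small probability. The derivative of the pressure with respect to $s_i$ is $-\lambda_i$.
- **(G3)** If $\lambda_i=0$, the asymptotic variance $\sigma^2$ of $S^i$ is positive, by (H3). The functional central limit theorem holds, and so does the Berry–Esseen bound $O(n^{-1/2})$. Read in either direction, the partial sums differ by $O(1)$ from a martingale $M_t$ with bounded increments. Applying the same approximation to the conditional variances, $M_t^2-\sigma^2t$ differs by $O(1)$ from a martingale.

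By (H2), $\lambda_1>\dots>\lambda_Q$. Call a mode *strong*, *critical* or *weak* according as $\lambda_i$ is positive, zero or negative. Since $s_*$ minimizes $P$, strong modes have $s_i=q_i$ and weak modes have $s_i=0$. There are three cases.

(a) There is no critical mode, and $\alpha=0$.

(b) There is a critical mode $c$ with $s_c\in\{0,q_c\}$, and $\alpha=1/2$.

(c) There is a critical mode $c$ with $0<s_c<q_c$, and $\alpha=3/2$.

Write $S^+$ for the sum of the last strong mode and $S^-$ for that of the first weak mode. Fix $\gamma>0$ smaller than the moduli of their means. Let $\ell_-$ be the largest $t\le n$ with $S^-_{[0,t)}\ge-\gamma t$. Let $\ell_+$ be the largest $t\le n$ with $S^+_{[n-t,n)}\le\gamma t$. If a group is empty, the corresponding length is $0$. By (G2), there is $\gamma'>0$ such that
$$
\ell_\pm=l\ \text{ implies an event of probability at most }Ce^{-\gamma' l},\tag{4}
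$$
and this event involves only the $l$ letters at the corresponding end of the word.

### 3.2 The critical mode

Fix $w\ge1$. For integers $v,v'\ge0$, let $K_l(v,v')$ be the probability that
$$
v-S^c_{[0,t)}\ge-w\ \text{ for all }t\le l,\qquad |v-S^c_{[0,l)}-v'|\le w .
$$
Define also the events
$$
\mathcal A_\to=\{S^c_{[0,t)}\le w\text{ for all }t\le l\},\qquad \mathcal A_\leftarrow=\{S^c_{[t,l)}\ge-w\text{ for all }t\le l\}.
$$

**Lemma 1.** *We have*
$$
\sum_{v'}K_l(v,v')\le \frac{C\langle v\rangle}{\langle l\rangle^{1/2}},\qquad
\sum_{v}K_l(v,v')\le \frac{C\langle v'\rangle}{\langle l\rangle^{1/2}},\qquad
K_l(v,v')\le \frac{C\langle v\rangle\langle v'\rangle}{\langle l\rangle^{3/2}}.
$$
*For large $w$ and all large $l$, each of $\mathcal A_\to$ and $\mathcal A_\leftarrow$ has probability at least $C^{-1}l^{-1/2}$. Their intersection has probability at least $C^{-1}l^{-3/2}$.*

Sharper averaged statements are in [10]. We prove the pointwise bounds needed here by the usual three-block method.

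*Proof.* Put $X_t=-S^c_{[0,t)}$. For the first bound we may assume $v\le\sqrt l$. Stop $v+X_t$ when it leaves $[-w,\sqrt l]$. By (G3) and optional stopping, it leaves upwards with probability at most $C\langle v\rangle/\sqrt l$, and the mean exit time is at most $C\langle v\rangle\sqrt l$. Markov's inequality gives the first bound. Reading backwards gives the second.

For the third bound, cut the word into thirds and apply these two estimates to the outer thirds. The sum over the middle third must then fall in a prescribed interval of bounded length. By Berry–Esseen this has probability $O(l^{-1/2})$. Multiply the three bounds using (G1).

For the lower bounds take $w$ large and $\eta$ small. The walk $X$ leaves $[-w,\eta\sqrt l]$ upwards with probability at least $C^{-1}/(\eta\sqrt l)$. It needs more than $l/2$ steps to leave with probability at most $C\eta/\sqrt l$. Now apply (G1) and the functional central limit theorem to the remaining steps. For every $R\ge1$, the walk stays above $-w$ and ends in $[R\sqrt l,(R+1)\sqrt l]$ with probability at least $C_R^{-1}l^{-1/2}$. The same holds for the walk $S^c_{[l-t,l)}$.

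It remains to join two such pieces by a middle piece. For a large fixed $w'$ and $|\Delta|\le2\sqrt l$, Berry–Esseen gives $\mathbb P(|X_l-\Delta|\le w')\ge C^{-1}w'/\sqrt l$. If such a path also goes below $-R\sqrt l/2$, one of its halves oscillates by at least $R\sqrt l/4$. Apply Doob's inequality to that half and Berry–Esseen to the other. These paths have probability at most $CR^{-2}w'/\sqrt l$, which is less than half of the total for large $R$. Concatenating the three pieces, with lengths equal up to rounding, and enlarging $w$ proves the last bound. ∎

## 4 Nonlinear stability analysis

We now prove Theorem 1. Since $\operatorname{vol}U\asymp\delta^q$, it suffices to estimate volumes. Let $|y|$ be the largest Euclidean norm of a mode. For an orbit segment put $r_t=|y_t|$, $L_I=\sum_{t\in I}r_t$ and $L=L_{[0,n]}$.

### 4.1 Volumes

Consider segments $z_0,\dots,z_n$ with $r_t\le C\delta$, and lift $x_n$ to $[0,1)^d$. There are a unique word and unique lifts such that $F(z_t)=z_{t+1}+(j_{\omega_t},0)$. By (2),
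$$
|x_t-\xi_t|\le\theta|x_{t+1}-\xi_{t+1}|+Cr_t .
$$
Hence replacing $\xi_t$ by $x_t$ changes $S^i_I$ by $O(1+L_I)$, and changes $J$ by $O(1+L)$.

**Lemma 2.** *Let $1\le k\le Q$. On the segments with a given word, the map*
$$
z_0\mapsto\big(x_n,\;y_n^{\le k},\;y_0^{>k}\big)
$$
*is injective, and its Jacobian is $\exp\big(J+\sum_{i\le k}q_iS^i+O(1+L)\big)$. If $k<Q$ and $y_0^{k+1}$ is replaced by $y_t^{k+1}$, the same holds with $q_{k+1}S^{k+1}_{[0,t)}$ added to the exponent.*

*Proof.* Measure the upper part of a tangent vector by $\zeta|\Delta x|+|\Delta y^{\le k}|$, with $\zeta$ small and fixed. The slope $p$ of the vector is $|\Delta y^{>k}|$ divided by this quantity. By (2) and (H2), there is $\beta<1$ such that
$$
p_{t+1}\le\beta p_t+Cr_t\qquad\text{whenever }p_t\le1 .
$$
A nonzero upper part also stays nonzero.

The plane $\Delta y_0^{>k}=0$ is therefore carried to graphs over the upper coordinates, with slopes $p_t=O(\delta)$ and $\sum p_t\le CL$. In these coordinates one step has determinant $|\det DT|\prod_{i\le k}a_i^{q_i}\,e^{O(r_t+p_t)}$. This gives the Jacobian.

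Two segments with the same word and the same $x_n$ stay $O(\delta)$-close. Their difference evolves under matrices $DF(x_t,0)+O(\delta)$, so its slope stays $O(\delta)$ and its upper part cannot become zero. This gives injectivity.

For the last assertion, use the splitting at $k+1$ up to time $t$. Fixing $y_t^{k+1}$ then leaves slope $O(\delta)$ for the splitting at $k$, which we use from $t$ to $n$. ∎

### 4.2 Upper bound

We bound the volume of the points with $z_0,\dots,z_n\in U$ and $y_0\ne0$.

**Step 1: the dominant mode.** Let $i(t)$ be the smallest index with $|y_t^i|=r_t$. By (2) and (H2), $i(t)$ never increases. Moreover,
$$
\ln(r_{t+1}/r_t)=\ln a_{i(t)}(x_t)+O(r_t),\tag{5}
$$
apart from bounded errors at the at most $Q$ times when $i(t)$ changes.

Let $t_1$ be the first time at which the dominant mode is not weak, and $t_2$ the first time at which it is strong. Each is set to $n$ if it does not occur. Summing (5) from the two ends gives, for small $\delta$,
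$$
\begin{aligned}
r_t&\le C\delta e^{-\gamma t/2}&&\text{for }\ell_-<t<t_1,\\
r_t&\le C\delta e^{-\gamma(n-t)/2}&&\text{for }t_2<t<n-\ell_+ .
\end{aligned}\tag{6}
$$

In case (a) we have $t_1=t_2$, so $L\le C\delta(1+\ell_-+\ell_+)$. Apply Lemma 2 with $k$ equal to the number of strong modes. By (G1), a word contributes at most
$$
C\delta^qe^{nP_*}\,\mathbb P(\omega)\,e^{C\delta(\ell_-+\ell_+)} .
$$
By (4) and Cauchy–Schwarz, the sum over words is $O(\delta^qe^{nP_*})$. This settles case (a). In the remaining steps there is a critical mode.

**Step 2: the depth.** Put $\varrho_t=r_t$ on $[t_1,t_2]$, and extend this sequence in both directions by $\varrho_{t+1}=a_c(x_t)\varrho_t$. By (5) and (H2), for some $\beta<1$,
$$
\varrho_t\le C\beta^{t_1-t}r_t\quad(t\le t_1),\qquad \varrho_t\le C\beta^{t-t_2}r_t\quad(t\ge t_2).
$$
For a large constant $C_1$, the *depth* $W_t=\ln(C_1\delta/\varrho_t)$ is therefore nonnegative. It has bounded increments and satisfies
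$$
t_1\le C\langle W_0\rangle,\qquad n-t_2\le C\langle W_n\rangle,\qquad
W_{t'}-W_t=-S^c_{[t,t')}+O(1+L_{[t,t')}).\tag{7}
$$

**Step 3: random cuts.** The error in (7) need not stay bounded. We cut the segment into blocks on which it does, gaining a factor $O(\delta)$ for each cut.

Suppose first that $\ell_-+\ell_+\le n$. Choose independent thresholds, the $j$th uniform on $[2j-1,2j]$. On the stretch $[\ell_-,n-\ell_+]$, mark each time at which the running sum of $\varrho_t$ passes a threshold. The marks are distinct, because $\varrho_t<1$. They divide the stretch into blocks on which $\sum\varrho_t\le5$, and we call any set of marks with this property *admissible*.

A specified set of marks occurs with probability at most the product of its values $\varrho_t$. Thus every segment satisfies
$$
1\le\sum_{\text{admissible sets}}\ \prod_{\text{marks }t}C_1\delta e^{-W_t}.\tag{8}
$$
For an admissible set of $m$ marks, (6) gives $L_I\le C$ on each of the $m+1$ middle blocks. It also gives $L\le C(1+m+\delta\ell_-+\delta\ell_+)$.

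**Step 4: the volume of a class.** Let $t_*=t_2$ if $s_c>0$, and $t_*=t_1$ otherwise. Fix the word, the marks and $t_*$. Fix also the integer parts of the depths at the marks and at $0,\ell_-,n-\ell_+,n$.

Apply Lemma 2 with the critical mode read at time $t_*$. If there is no strong mode, then $s_c>0$ and $t_*=n$, and we use the first assertion with $k=1$. By (7),
$$
|y^c_{t_*}|\le\varrho_{t_*}\le\delta\exp\big(-W_0+S^c_{[0,t_*)}+O(1+L)\big),\qquad S^c=W_0-W_n+O(1+L).
$$
With (G1), the class has volume at most
$$
\delta^qe^{nP_*}\,\mathbb P(\omega)\,e^{C(1+L)}\,e^{-(q_c-s_c)W_0-s_cW_n},\tag{9}
$$
where $L$ stands for its bound from Step 3.

By (7), the number of values of $t_*$ is linear in a depth that has a nonzero coefficient in (9). After summing over $t_*$, the last factor is at most $C\Psi_0(W_0)\Psi_1(W_n)$. Here $\eta>0$ is small and
$$
\Psi_0(v)=\begin{cases}e^{-\eta v},&s_c<q_c,\\ 1,&s_c=q_c,\end{cases}\qquad
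\Psi_1(v)=\begin{cases}e^{-\eta v},&s_c>0,\\ 1,&s_c=0.\end{cases}
$$

**Step 5: summation.** Insert (8), and factor $\mathbb P(\omega)$ over the blocks. This costs a factor $C^{m+3}$.

An end block of length $l$ has weight at most $Ce^{-\gamma'l+C\delta l}$, by (4), and changes the depth by $O(l)$. For small $\delta$ and $\eta$, summing over its letters and its outer depth gives at most $Ce^{-\gamma'l/2}\Psi(v)$. Here $v$ is its inner depth and $\Psi$ is the weight at that end.

By (7), middle blocks of lengths $l_0,\dots,l_m$ contribute at most
$$
C\sum_{v_0,\dots,v_{m+1}}\Psi_0(v_0)\,\Psi_1(v_{m+1})\prod_{j=0}^{m}K_{l_j}(v_j,v_{j+1})\prod_{j=1}^mC\delta e^{-v_j}.
$$
Use the third bound of Lemma 1 on every block, with one exception. In case (b), use the first or second bound on the block next to the end where $\Psi=1$. The exponential weights absorb all the factors $\langle v_j\rangle$. We obtain $C(C\delta)^m$ times one factor $\langle l_j\rangle^{-\alpha}$ and $m$ factors $\langle l_j\rangle^{-3/2}$. Now
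$$
\sum_{l\le n}\langle l\rangle^{-3/2}\langle n-l\rangle^{-\alpha}\le C\langle n\rangle^{-\alpha}.\tag{10}
$$
Summing over all block lengths and over $m$, the total volume is at most
$$
C\delta^qe^{nP_*}n^{-\alpha}\sum_{m\ge0}(C\delta)^m .
$$
The series converges for small $\delta$.

Finally, the words with $\ell_-+\ell_+>n$ have probability at most $Ce^{-\gamma'n/2}$. For them use (9) without marks, with $L\le C\delta n$ and $|W_n-W_0|\le Cn$. At least one of $\Psi_0,\Psi_1$ decays, so their contribution is at most $C\delta^qe^{nP_*}\,n\,e^{-\gamma'n/2+C\delta n}$. This proves the upper bound in (3).

### 4.3 Lower bound

Let $k\ge1$ be the number of modes with $s_i>0$. Put
$$
\sigma_t=e^{-S^k_{[t,n)}}+e^{S^{k+1}_{[0,t)}},\qquad \Sigma=\sum_{t=0}^n\sigma_t ,
$$
omitting the second term if $k=Q$. Call a word *good* if $\Sigma\le R$ and, in case (c), also $|S^c|\le R$.

**Step 1: good words have probability at least $C^{-1}n^{-\alpha}$ for large $R$.** In case (a), $\Sigma\le Ce^{C(\ell_-+\ell_+)}$, and the claim follows from (4).

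Otherwise let $\mathcal A$ be $\mathcal A_\leftarrow$ if $s_c=q_c$, $\mathcal A_\to$ if $s_c=0$, and their intersection in case (c). Lemma 1 gives $\mathbb P(\mathcal A)\ge C^{-1}n^{-\alpha}$.

One of the two terms of $\sigma_t$ belongs to the critical mode. Cut the word at $t$ and sum over the depth there. By Lemma 1 and (10), the sum of these terms has integral at most $Cn^{-\alpha}$ over $\mathcal A$.

The other terms sum to at most $Ce^{C\ell}$, where $\ell$ is one of $\ell_\pm$. Cutting off that end block gives
$$
\mathbb P(\mathcal A,\ \ell=l)\le Ce^{-\gamma'l}\langle l\rangle^2\langle n-l\rangle^{-\alpha}.
$$
Hence $\mathbb P(\mathcal A,\ \Sigma>R)\le o(1)\,n^{-\alpha}$ as $R\to\infty$, uniformly in $n$. This proves the claim.

**Step 2: an exit at time $n$.** Since $\Lambda>0$, there is a backward $T$-orbit along which the partial sums of $\ln a_1$ tend to $+\infty$. Restart it at their last minimum. All later partial sums then exceed some $2\eta>0$.

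Append a fixed, sufficiently long piece of its word to each good word, and let $n$ be the total length. Since $a_1\ge a_k$, there is a fixed open set $\mathcal O$ such that, for $\xi_n\in\mathcal O$,
$$
S^1_{[t,n)}\ge\eta\quad\text{for all }t<n,\qquad \Sigma\le C .
$$

Choose a vector $\bar p$ on a coordinate axis of the first mode, with $\|\bar p\|=e^{\eta/2}\delta$. Prescribe boundary data
$$
x_n=\xi_n\in\mathcal O,\qquad |y_n^{\le k}-\bar p|\le\eta'\delta,\qquad |y_0^{>k}|\le\eta'\delta .
$$
Let $A(x)$ be the transverse matrix in (2), and let $\bar y$ solve $\bar y_{t+1}=A(\xi_t)\bar y_t$ with these data. For small $\eta'$,
$$
\|\bar y_n\|\ge e^{\eta/4}\delta,\qquad \|\bar y_t\|\le e^{-\eta/4}\delta\quad(t<n).\tag{11}
$$

**Step 3: a true orbit with these data.** Put $\bar r_t=C_2\delta\sigma_t$, with $C_2$ so large that $|\bar y_t|\le\bar r_t/2$. Put $\bar x_t=C_3\sum_{j\ge t}\theta^{j-t}\bar r_j$. Consider the compact convex set of sequences with $|y_t|\le\bar r_t$ and $|x_t-\xi_t|\le\bar x_t$.

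For such a sequence compute the errors
$$
E_t^x=F_x(z_t)-T(x_t),\qquad E_t=F_y(z_t)-A(\xi_t)y_t .
$$
They satisfy $|E_t^x|\le C\bar r_t$ and $|E_t|\le C\bar r_t(\bar r_t+\bar x_t)$. Define a new sequence by solving
$$
x_t=V_{\omega_t}(x_{t+1}-E_t^x),\qquad y_{t+1}=A(\xi_t)y_t+E_t
$$
with the prescribed data. The first $k$ modes are solved backwards and the others forwards.

For large $C_3$, the new $x_t$ lie within $\bar x_t$ of $\xi_t$. Since $a_{k+1}<a_k$,
$$
e^{-S^k_{[t,j)}}\sigma_j\le\sigma_t\quad(j\ge t),\qquad e^{S^{k+1}_{[j,t)}}\sigma_j\le\sigma_t\quad(j\le t).
$$
Hence the new $y_t$ satisfy
$$
|y_t-\bar y_t|\le C\bar r_t\sum_j(\bar r_j+\bar x_j)\le C\delta\,\bar r_t .
$$
For small $\delta$ the set is mapped continuously into itself. Brouwer's theorem gives a true orbit with the given word and data, with $L\le C\delta$ and $y_t=\bar y_t+O(\delta^2)$. By (11), its residence time is exactly $n$.

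The data fill a set of volume $\asymp\delta^q$. By Lemma 2 and (G1), the Jacobian is at most $Ce^{-nP_*}/\mathbb P(\omega)$; in case (c) this uses $|S^c|\le R$. Different words give disjoint sets of initial points. Summing over good words gives volume at least $C^{-1}\delta^qe^{nP_*}n^{-\alpha}$. This completes the proof of Theorem 1. ∎

## 5 Floating nodes

Theorem 1 describes one visit to the cluster state. A single long orbit supplies its own distribution of entry points, and we now control this distribution for an explicit family.

Take the complete bipartite network with sides of sizes $N_1,N_2$. For $N_1=1$ it is a star. Let $M$ be a multiple of $N_1N_2$, let $\kappa=0.9$ and $1.85\le b\le2$, and use in (1) the sine circle maps
$$
f(x)=Mx-\frac{M-b-\kappa}{2\pi}\sin2\pi x,\qquad
\epsilon g(x)=G(x)=Mx-\frac{M-b}{2\pi}\sin2\pi x .
$$
The uncoupled map $f$ is expanding. Choose one node on each side, with positions $X$ and $Y$, and call the two sides attached when $\operatorname{dist}(X,Y)<\delta$.

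**Theorem 2.** *For all sufficiently large $M$ the following hold.*

*(i) From every initial state, each side synchronizes exponentially fast into a driven cluster.*

*(ii) For small $\delta$ and almost every initial state, the two clusters attach and detach infinitely often. The relative frequency $\nu(n)$ of visits of length $n$ exists, is the same for almost all initial states, and satisfies (3) for large $n$. The function $P$ is formed from $T=f$ and $a=M-(M-b+\kappa)\cos2\pi x$.*

*(iii) The exponent is $\alpha=3/2$ for $b=1.85$, $\alpha=0$ for $b=2$, and $\alpha=1/2$ for some intermediate $b$.*

On a star, the leaves form the cluster and the hub is a floating node.

*Proof.* Put $\varphi=f-G=\frac{\kappa}{2\pi}\sin2\pi x$. Equation (1) becomes
$$
x_i'=\varphi(x_i)+k_i^{-1}\sum_{j\sim i}G(x_j),
$$
which is well defined modulo 1 because $k_i$ divides $M$. Distances within a side contract by the factor $\kappa$. This proves (i). On the two-cluster state the dynamics is
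$$
F_0(X,Y)=\big(\varphi(X)+G(Y),\ \varphi(Y)+G(X)\big).
$$
Near $X=Y$ this has the form (2), with one mode of multiplier $a=G'-\varphi'$.

**Step 1: contraction of inverse branches on average.** Write $g_1=G'(X)$ and $g_2=G'(Y)$; both are at least $b$. In the maximum norm,
$$
|\det DF_0|\ge g_1g_2-\kappa^2,\qquad
\|DF_0^{-1}\|\le\frac{\max(g_1,g_2)+\kappa}{g_1g_2-\kappa^2}\le\frac1{b-\kappa}.\tag{12}
$$
Thus $F_0$ is a covering of degree $M^2$. On the plane its inverse branches are $H_j(z)=F_0^{-1}(z+j)$, with integers $-M/2<j_1,j_2\le M/2$. We claim that, for large $M$,
$$
\Theta=\sup_{|z|\le1/2,\ |z'-z|\le1/2}\ \sum_j|\det DH_j(z)|\,\|DH_j(z')\|<1 .\tag{13}
$$

The function $\psi=1/(G'\circ G^{-1})$ is even, $M$-periodic and decreasing on $[0,M/2]$. Its integral over a period is 1. On $[0,1/2]$ we have $xG'(x)\ge G(x)$ and $G'(x)\ge8(M-b)x^2$. Therefore $\psi(0.35)=O(M^{-1/3})$.

Since $|\varphi|<0.15$, the value of $G(Y)$ at $H_j(z)$ is at distance at least $|j_1|-0.65$ from $M\mathbb Z$. At $H_j(z')$ the distance is at least $|j_1|-1.15$. The same holds for $G(X)$ with $j_2$. Also,
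$$
\sum_{0<|j_1|\le M/2}\psi(|j_1|-0.65)\le1+2\psi(0.35)=1+o(1).
$$
Using (12), the terms in (13) divide as follows.

- The branch $(0,0)$ contributes at most $[(b^2-\kappa^2)(b-\kappa)]^{-1}<0.403$.
- The branches with one index $0$ and the other of modulus at least 2 contribute at most $2/b^2+o(1)<0.585+o(1)$.
- The branches with an index $\pm1$ have determinants summing to $o(1)$, and bounded norms.
- The remaining branches have a bounded sum of determinants, and norms $o(1)$.

This proves (13). From now on constants may depend on $M$.

**Step 2: the invariant density.** Let $\mathcal Lh=\sum_j|\det DH_j|\,h\circ H_j$. By (13),
$$
\operatorname{Lip}(\mathcal Lh)\le\Theta\operatorname{Lip}(h)+C\|h\|_\infty .
$$
For every $\eta>0$ we have $\|h\|_\infty\le\eta\operatorname{Lip}(h)+C_\eta\|h\|_1$. This gives a Lasota–Yorke inequality [19],
$$
\operatorname{Lip}(\mathcal Lh)\le\Theta'\operatorname{Lip}(h)+C\|h\|_1,\qquad\Theta'<1 .
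$$
Averaging the iterates and applying Arzelà–Ascoli gives a Lipschitz invariant density $h_*$. Applied to Lipschitz approximations, the same argument shows that every fixed point of $\mathcal L$ in $L^1$ is Lipschitz.

Suppose that the zero set $Z$ of $h_*$ is nonempty. It satisfies $F_0^{-1}Z\subset Z$. Let $A_*$ be the least constant with $h_*\le A_*\operatorname{dist}(\cdot,Z)$. Join a point $z$ to a nearest zero, and pull this segment back along every branch. By (13),
$$
h_*(z)=\mathcal Lh_*(z)\le\Theta A_*\operatorname{dist}(z,Z).
$$
Hence $A_*=0$, which is impossible. So $h_*>0$.

If $E$ is an invariant set, $1_Eh_*$ is a fixed point of $\mathcal L$ and so has a continuous version. Thus $E$ has measure zero or full measure, and $h_*\,dz$ is ergodic.

The entry points into $U$ have density proportional to $1_U\mathcal L(1_{U^c}h_*)$, which is at most $h_*$. Each diagonal point has $M^2-M$ preimages off the diagonal, at a distance from it that is bounded below. For small $\delta$ the entry density is therefore within a fixed factor of the uniform density on $U$. The ergodic theorem and Theorem 1 now give (ii) for almost every point of the two-cluster state. Hypothesis (H3) is checked in Step 4.

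**Step 3: the full network.** We use the standard construction of a stable projection [20]. Let $u$ list the offsets of the nodes from the chosen node on their side. For small $u$,
$$
z_{t+1}=F_0(z_t)+O(|u_t|),\qquad |u_{t+1}|\le\kappa|u_t| .
$$
Fix a small $u_0$. On the plane define $\Pi_t(z_0)=F_0^{-t}(z_t)$. Since $\|DF_0^{-1}\|\le1/0.95$ and $\kappa<0.95$, summing a geometric series gives
$$
|F_0^j\Pi_t(z_0)-z_j|\le C\kappa^j\qquad(j\le t).
$$
The same series shows that $\Pi_t$ converges uniformly to a map $\Pi$. The network orbit is asymptotic to the $F_0$-orbit of $\Pi(z_0)$.

The images of the slice $\{u=u_0\}$ have slopes satisfying
$$
p_{t+1}\le\frac{\kappa p_t+C|u_t|}{0.95-C|u_t|-Cp_t},\qquad p_0=0 ,
$$
so the slopes decay exponentially. The Jacobian of $\Pi_t$ is consequently a product of factors whose logarithms decay exponentially. It is bounded above and below, uniformly in $t$.

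Each $\Pi_t$ has degree one and hence is a diffeomorphism of the torus. By Fatou's lemma, $\operatorname{area}(\Pi^{-1}O)\le C\operatorname{area}(O)$ for open sets $O$. Thus preimages of null sets under $\Pi$ are null. By Fubini's theorem, almost every orbit starting near $u=0$ has limiting empirical measure $h_*\,dz$.

Every orbit enters this neighbourhood, by (i). The network map is real analytic, and its Jacobian at the origin has modulus $(b^2-\kappa^2)\kappa^{N-2}\ne0$. Its preimages of null sets are therefore null, and the conclusion extends to almost every initial state. The sets defining visits of length $n$ have boundaries of zero area, so their frequencies converge. This proves (ii).

**Step 4: the exponent.** Use $\phi_s=a^s$ to define $P(s)$ for all $s>0$. The fixed point $x=0$ gives
$$
P(s)\ge-\ln(b+\kappa)-s\ln(b-\kappa).
$$
In the other direction,
$$
e^{P(s)}\le\sup_x\sum_{f(\xi)=x}f'(\xi)^{-1}a(\xi)^{-s}.
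$$
One preimage contributes at most $(b+\kappa)^{-1}(b-\kappa)^{-s}$. By the estimates on $\psi$, the others contribute $o(1)$ in total.

So, as $M\to\infty$, $P$ converges to this affine lower bound, uniformly in $b$. In particular $P(1)<0$. Convexity then gives $\Lambda>0$, and (H3) follows because periodic measures are dense among invariant measures.

Convexity also gives $P'(1)\to-\ln(b-\kappa)$. This limit is positive for $b=1.85$ and negative for $b=2$. Since $P'(1)$ depends continuously on $b$, it vanishes at some intermediate value. This proves (iii). ∎

## 6 Conclusion and Discussion

We have shown that residence times near an expanding cluster state obey $\nu(\tau)\asymp\tau^{-\alpha}e^{-\tau/\tau_r}$, with the nonlinear interaction of all modes and their feedback on the clusters included. The rate and the exponent can be computed from the synchronized dynamics alone. For the coupling $g=f$ on any connected network, the Laplacian spectrum locates the windows in which the exponential law proposed in [1] holds without a power correction.

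The results also refine the criterion for floating suggested in [1]. For $b=2$ in Theorem 2 the multiplier is at least $1.1$ everywhere. The conditional exponent is then positive over every time interval, and yet the hub floats. Fluctuation about zero is therefore not necessary for floating. It is needed for the power correction, which appears exactly when one mode has zero mean exponent under the measure that governs long visits.

Our attachment criterion is a small distance, whereas the simulations in [1] use phase synchronization. The proofs require uniform expansion and do not cover the logistic map or the flows considered there. We have not determined a limiting constant in (3), or the law of the intervals between visits.
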